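\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathscr{P}}

\title{A Short Proof of the Exact Remainder Formula\\ for Integrals with Arbitrary Order Saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bennett, Howls, Nemes and Olde Daalhuis that expresses the remainder of a steepest descent expansion, about an endpoint or saddle of any order, exactly in terms of integrals through the adjacent saddles. An integration by parts exhibits the normalised remainder as a weighted average of dilations of one bounded function. Cauchy's formula in the asymptotic parameter then recovers it from its Stokes jumps. The argument needs only a growth condition on a primitive of the amplitude, which we show to be strictly weaker than the two decay conditions of the original theorem. Two examples illustrate the result.
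\end{abstract}

\section{Introduction}

On a caustic, the integral that represents a wavefield has a degenerate saddle point. The expansion about such a point usually diverges, and the divergence is caused by other saddles of the integrand. An exact remainder term makes this dependence explicit. It is the starting point for realistic error bounds and for hyperasymptotic re-expansion.

For simple saddles, such a remainder term was found by Berry and Howls \cite{BH91} and justified by Boyd \cite{Boyd93}. Howls \cite{Howls92} treated finite endpoints. Bennett, Howls, Nemes and Olde Daalhuis \cite{BHNO} proved the general formula, in which every critical point may have any order.

The proof in \cite{BHNO} follows the plan of \cite{BH91}. The integrand is written as a residue, which gives a double integral involving an infinite loop around the steepest path, interpreted as a limit when it diverges. The kernel is expanded and its poles are located. The loop is then pushed out to the boundary of the region swept by the steepest paths. Finally, a substitution mixing the two variables reveals the adjacent integrals, and contributions on different Riemann sheets are combined.

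The purpose of this paper is to prove the same theorem more simply. We integrate by parts, subtract a Taylor polynomial and apply Cauchy's formula. Three features account for the saving.

First, the adjacent integrals do not have to be extracted from a double integral. They are the jumps of the original integral across its Stokes lines. No loop is introduced, and the contour of the original integral is never deformed.

Second, the Riemann sheets disappear. If $z$ is the large parameter and the critical point has order $\omega-1$, all the steepest paths together define one sectionally analytic function in the plane of $z^{1/\omega}$. The kernel of the remainder formula is the Cauchy kernel of that plane.

Third, we work with a primitive of the amplitude. The usual Borel transform is in general unbounded at the adjacent saddles, but the primitive is continuous there, whatever their orders. Everything that Cauchy's formula requires, including uniformity up to the Stokes lines, then follows from dominated convergence.

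The idea of recovering a remainder from its Stokes jumps is not new. It is the Stieltjes, or Cauchy--Heine, transform method. Boyd \cite{Boyd90} used it for the modified Bessel function, and Olde Daalhuis and Olver \cite{OO94} for differential equations; see also \cite{BIS99}. Kontsevich and Soibelman \cite{KS24} view the jumps of exponential integrals as a Riemann--Hilbert problem. Integration by parts is likewise the classical route to Abelian theorems for Laplace transforms \cite{Widder41}. Our contribution is to combine these two devices, and to show that the behaviour they require at $z=0$ follows from the general hypotheses of \cite{BHNO}, under which no differential equation is available.

A different route to exact remainders passes through the singularities of the Borel transform. It is due to Howls \cite{Howls97} and Delabaere and Howls \cite{DH02}, and a recent account for non-degenerate saddles is given in \cite{CF26}.

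The paper is organised in the following way. In Section \ref{sec2}, we set out the hypotheses and state two elementary lemmas. In Section \ref{sec3}, we state and prove the theorem. Sections \ref{sec4} and \ref{sec5} contain examples, and Section \ref{sec6} a brief discussion. The lemmas are proved in Appendices \ref{appA} and \ref{appB}. No result of the papers cited above is used in the proofs.

\section{Definitions and assumptions}\label{sec2}

We keep the notation of \cite{BHNO}. At a point $t^{(j)}$ where $f$ is analytic, write $f_j=f(t^{(j)})$ and
\[
f(t)-f_j\sim a_j\,(t-t^{(j)})^{\omega_j},\qquad a_j=\frac{f^{(\omega_j)}(t^{(j)})}{\omega_j!}\neq0,\qquad -\pi<\arg a_j\le\pi .
\]
The point is a linear endpoint if $\omega_j=1$ and a saddle if $\omega_j\ge2$. For real $\theta$ and integer $\alpha$, let $\PP^{(j)}(\theta;\alpha)$ be the steepest descent path along which $\ee^{\ii\theta}(f-f_j)$ increases from $0$ and which leaves $t^{(j)}$ at the angle
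\begin{equation}\label{slope}
(2\pi\alpha-\theta-\arg a_j)/\omega_j .
\end{equation}
With $\theta=\arg z$, which also fixes the fractional powers of $z$, put
\begin{align*}
T^{(j)}(z;\alpha)&=\omega_j z^{1/\omega_j}\int_{\PP^{(j)}(\theta;\alpha)}\ee^{-z(f(t)-f_j)}g(t)\,\dd t,\\
{\bf T}^{(j)}(z;\alpha)&=T^{(j)}(z;\alpha)-T^{(j)}(z;\alpha+1).
\end{align*}

Fix the point of expansion $t^{(n)}$ and an integer $\alpha_n$. We abbreviate $\omega=\omega_n$ and $\PP(\theta)=\PP^{(n)}(\theta;\alpha_n)$, so that $\PP(\theta)$ has period $2\pi\omega$. If $\PP(\theta)$ runs into another saddle, we call $\theta$ a \emph{Stokes direction}, and the first saddle met is \emph{adjacent} to $t^{(n)}$. Let $\Delta$ consist of $t^{(n)}$ and all the points that the paths $\PP(\theta)$ reach before meeting another saddle. As in \cite{BHNO}, we assume throughout that
\begin{enumerate}
\item[(i)] $f$ and $g$ are analytic on $\overline\Delta$, and $f(t)\to\infty$ as $t\to\infty$ in $\Delta$;
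\item[(ii)] every path $\PP(\theta)$ that meets no other saddle passes to infinity, and the set of adjacent saddles is finite and non-empty.
\end{enumerate}

Let $z\ne0$ be such that $\arg z$ is not a Stokes direction. At most $\omega_m$ paths can arrive at a saddle $t^{(m)}$, so the interval $(\arg z,\arg z+2\pi\omega)$ contains finitely many Stokes directions. We label them $\theta_{nm}^+$ after the saddles they lead to, and write $\sum_{m(n)}$ for the sum over them. The singulants are $\mathcal F_{nm}^+=f_m-f_n$.

Let $\varphi_m$ be the angle at $t^{(m)}$ that points back along the arriving path $\PP(\theta_{nm}^+)$. The \emph{adjacent contours} are the two descent paths on either side of it, which leave $t^{(m)}$ at the angles $\varphi_m-\pi/\omega_m$ and $\varphi_m+\pi/\omega_m$. By \eqref{slope} they are, respectively,
\begin{equation}\label{adjacent}
\PP^{(m)}(\theta_{nm}^+;\alpha_{nm}^+)\quad\text{and}\quad\PP^{(m)}(\theta_{nm}^+;\alpha_{nm}^++1),\qquad
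\alpha_{nm}^+=\frac{\theta_{nm}^++\arg a_m+\omega_m\varphi_m-\pi}{2\pi}.
\end{equation}
Only the value of the integer $\alpha_{nm}^+$ modulo $\omega_m$ matters. We denote the union of the two contours by $\mathscr C_m$ and assume, again as in \cite{BHNO}, that
\begin{enumerate}
\item[(iii)] $\mathscr C_m$ contains no saddle other than $t^{(m)}$.
\end{enumerate}
For an expansion truncated after $N\ge0$ terms, the remaining hypotheses of \cite{BHNO} are
\begin{gather}
\frac{|g(t)|}{|f(t)-f_n|^{(N+1)/\omega}}=o\!\left(\frac1{|t|}\right)\qquad\text{as $t\to\infty$ in $\Delta$},\label{D1}\\
\int_{\mathscr C_m}\frac{|g(t)|}{|f(t)-f_n|^{(N+1)/\omega}}\,|\dd t|<\infty\qquad\text{for each adjacent saddle}.\label{D2}
\end{gather}

Near $t^{(n)}$, choose the root $(f(t)-f_n)^{1/\omega}\sim a_n^{1/\omega}(t-t^{(n)})$, and let $t=\tau(w)$ be the local inverse of
\begin{equation}\label{w}
w=\ee^{-2\pi\ii\alpha_n/\omega}\,(f(t)-f_n)^{1/\omega}.
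\end{equation}
Then $f(\tau(w))=f_n+w^\omega$, and the ray $\arg w=-\theta/\omega$ corresponds to $\PP(\theta)$. The rays with $\theta=\theta_{nm}^+$ divide the $w$-plane into finitely many sectors. The two edges of a closed sector are always regarded as distinct, even when there is only one ray.

\begin{lemma}\label{lemA}
The map $\tau$ is analytic and one-to-one in each open sector, and extends continuously to each closed sector. The two edges $\theta=\theta_{nm}^+\mp0$ are both mapped onto the path from $t^{(n)}$ to $t^{(m)}$, followed respectively by the first and the second contour in \eqref{adjacent}.
\end{lemma}

Our main tool is the primitive
\[
G(w)=\int_{t^{(n)}}^{\tau(w)}g(t)\,\dd t,
\]
taken along the image of the segment $[0,w]$. On a closed sector, $G$ is locally a primitive of $g$ composed with $\tau$. It is therefore analytic near $0$ and in the open sectors, and continuous on the closed sectors.

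\begin{lemma}\label{lemB}
Conditions \eqref{D1} and \eqref{D2} imply that, uniformly in $\arg w$,
\begin{equation}\label{growth}
G(w)=o\big(|w|^{N+1}\big)\qquad\text{as } w\to\infty .
\end{equation}
\end{lemma}

\section{Derivation of the exact remainder term}\label{sec3}

The following is the main result of \cite[Section 3]{BHNO}. Its last sentence is an extension that comes with our proof.

\begin{theorem}\label{main}
Assume {\rm(i)--(iii)}, \eqref{D1} and \eqref{D2}, and let $\arg z$ not be a Stokes direction. Then
\begin{equation}\label{expansion}
T^{(n)}(z;\alpha_n)=\sum_{r=0}^{N-1}\frac{T_r^{(n)}(\alpha_n)}{z^{r/\omega}}+R_N^{(n)}(z;\alpha_n),
\end{equation}
with coefficients
\begin{align}
T_r^{(n)}(\alpha_n)&=\ee^{2\pi\ii\alpha_n(r+1)/\omega}\,\frac{\Gamma\left(\frac{r+1}{\omega}\right)}{2\pi\ii}\oint_{t^{(n)}}\frac{g(t)\,\dd t}{(f(t)-f_n)^{(r+1)/\omega}}\label{coef1}\\
&=\ee^{2\pi\ii\alpha_n(r+1)/\omega}\,\frac{\Gamma\left(\frac{r+1}{\omega}\right)}{a_n^{(r+1)/\omega}\,r!}
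\left[\frac{\dd^r}{\dd t^r}\left(g(t)\left(\frac{a_n(t-t^{(n)})^{\omega}}{f(t)-f_n}\right)^{(r+1)/\omega}\right)\right]_{t=t^{(n)}}\label{coef2}
\end{align}
and remainder
\begin{equation}\label{remainder}
R_N^{(n)}(z;\alpha_n)=\sum_{m(n)}\frac{z^{(1-N)/\omega}}{2\pi\ii\,\omega_m}\int_0^{\infty\ee^{\ii\theta_{nm}^+}}
\frac{\ee^{-\mathcal F_{nm}^+u}\,u^{\frac{N+1}{\omega}-\frac1{\omega_m}-1}}{z^{1/\omega}-u^{1/\omega}}\,{\bf T}^{(m)}(u;\alpha_{nm}^+)\,\dd u,
\end{equation}
where the integrals converge absolutely. If \eqref{D1} and \eqref{D2} are replaced by \eqref{growth}, the same formulae hold, provided that the integrals in \eqref{remainder} all start at $|u|=\varepsilon$ and we let $\varepsilon\to0$ in their sum.
\end{theorem}

The expressions \eqref{coef1} and \eqref{coef2} are classical, the second being a case of Perron's formula. The substance of the theorem is \eqref{remainder}.

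\begin{proof}
By Lemma \ref{lemB} we may assume \eqref{growth}. Put $x=z^{1/\omega}$ and
\[
J(y)=\int_{\PP(\omega\arg y)}\ee^{-y^\omega(f(t)-f_n)}g(t)\,\dd t,\qquad\text{so that}\qquad T^{(n)}(z;\alpha_n)=\omega xJ(x).
\]
The Stokes rays $\arg y=\theta_{nm}^+/\omega$ divide the $y$-plane into sectors, which are the images of the previous ones under $y=1/w$. On their edges we define $J$ by means of the broken paths of Lemma \ref{lemA}.

\smallskip
\emph{Step 1: integration by parts.} Parametrise the path by $t=\tau(s^{1/\omega}/y)$, $s\ge0$. The exponential becomes $\ee^{-s}$ and $g\,\dd t$ becomes $\dd G$. By \eqref{growth} and $G(0)=0$, the integral $J(y)$ converges for all $y\neq0$ in each closed sector, and
\begin{equation}\label{average}
J(y)=\int_0^\infty\ee^{-s}\,G\big(s^{1/\omega}/y\big)\,\dd s .
\end{equation}

\emph{Step 2: the Taylor polynomial.} Using the Taylor coefficients of $G$ at $0$, write
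\[
G(w)=\sum_{r=0}^{N-1}\frac{c_r}{r+1}\,w^{r+1}+w^{N+1}E(w),\qquad c_r=\frac1{2\pi\ii}\oint_0\frac{\dd G(w)}{w^{r+1}}.
\]
The function $E$ is analytic near $0$ and in the open sectors, and continuous on the closed sectors. By \eqref{growth} it tends to $0$ at infinity, so it is bounded. Substitution into \eqref{average} gives
\begin{equation}\label{split}
\omega yJ(y)=\sum_{r=0}^{N-1}\Gamma\!\left(\frac{r+1}{\omega}\right)\frac{c_r}{y^r}+\frac{\omega H(y)}{y^N},\qquad
H(y)=\int_0^\infty\ee^{-s}s^{(N+1)/\omega}E\big(s^{1/\omega}/y\big)\,\dd s .
\end{equation}
At $y=x$ this is \eqref{expansion}, with $R_N^{(n)}=\omega x^{-N}H(x)$. Inserting \eqref{w} and $\dd G=g\,\dd t$ into the integral for $c_r$ gives \eqref{coef1}, and evaluating the residue gives \eqref{coef2}.

\smallskip
\emph{Step 3: Cauchy's formula.} By dominated convergence, $H$ inherits the properties of $E$. It is bounded, analytic in each open sector and continuous up to the edges, and it tends to $0$ uniformly as $y\to0$.

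Integrate $H(y)/(y(y-x))$ around the part $\varepsilon\le|y|\le\rho$ of each sector, where $\varepsilon<|x|<\rho$, and add the results. The only pole is $y=x$. The outer arcs contribute $\mathcal O(1/\rho)$ and the inner arcs $\mathcal O(\sup_{|y|=\varepsilon}|H|)$. Letting $\rho\to\infty$ and $\varepsilon\to0$, we obtain
\begin{equation}\label{cauchy}
\frac{H(x)}{x}=\frac1{2\pi\ii}\sum_{m(n)}\int_0^{\infty\ee^{\ii\theta_{nm}^+/\omega}}\frac{H_-(y)-H_+(y)}{x-y}\,\frac{\dd y}{y},
\end{equation}
where the subscripts $\mp$ denote values on the edges $\omega\arg y=\theta_{nm}^+\mp0$.

The finite sum in \eqref{split} has no jump. In $J_--J_+$ the common path from $t^{(n)}$ to $t^{(m)}$ cancels, and the two adjacent contours remain. Hence, with $u=y^\omega$ and $\arg u=\theta_{nm}^+$,
\begin{equation}\label{jump}
H_-(y)-H_+(y)=y^{N+1}\big(J_-(y)-J_+(y)\big)
=u^{(N+1)/\omega}\,\ee^{-\mathcal F_{nm}^+u}\,\frac{{\bf T}^{(m)}(u;\alpha_{nm}^+)}{\omega_m u^{1/\omega_m}} .
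\end{equation}
Multiplying \eqref{cauchy} by $\omega x^{1-N}$ and using $\omega\,\dd y/y=\dd u/u$, we arrive at \eqref{remainder}.

Finally, $u(f-f_n)$ is positive on $\mathscr C_m$. Tonelli's theorem therefore gives
\begin{equation}\label{absolute}
\int_0^\infty|H_--H_+|\,\frac{\dd|u|}{|u|}\le\Gamma\!\left(\frac{N+1}{\omega}\right)\int_{\mathscr C_m}\frac{|g(t)|}{|f(t)-f_n|^{(N+1)/\omega}}\,|\dd t| .
\end{equation}
Since $x$ is at a positive distance from the Stokes rays, the integrals in \eqref{remainder} converge absolutely when \eqref{D2} holds.
\end{proof}

\section{Example 1: Polynomial exponents}\label{sec4}

Let $f$ and $g$ be polynomials of degrees $p$ and $q$. Then $G$ is a polynomial of degree $q+1$ in $t$, while $|w|^{N+1}$ grows like $|t|^{p(N+1)/\omega}$. Thus \eqref{growth} reads $q+1<p(N+1)/\omega$, and Lemma \ref{lemB} is not needed. All three examples in \cite{BHNO} are of this type.

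To compare phase conventions, take the example of \cite[Section 7]{BHNO}, in which $g=1$, $f'(t)=\frac{15}{4}t^2(t-2)^4$ and $\arg z=-\frac\pi4$. We expand about $t^{(1)}=0$, with $\omega_1=3$ and $\alpha_1=0$. The path reaches $t^{(2)}=2$, where $\omega_2=5$ and $a_2=3$, along the real axis when $\theta_{12}^+=0$. Hence $\varphi_2=\pi$, and \eqref{adjacent} gives $\alpha_{12}^+=2$, which is the value found there. For every $N\ge0$,
\[
R_N^{(1)}(z;0)=\frac{z^{(1-N)/3}}{10\pi\ii}\int_0^\infty\frac{\ee^{-32u/7}\,u^{\frac{N+1}{3}-\frac65}}{z^{1/3}-u^{1/3}}\,{\bf T}^{(2)}(u;2)\,\dd u .
\]

\section{Example 2: An oscillating amplitude}\label{sec5}

This example shows that \eqref{growth} is strictly weaker than the original hypotheses. Take $f(t)=t^2$, $g(t)=t\ee^{-t}$ and $N=0$, and expand about the linear endpoint $t^{(1)}=1$ with $\alpha_1=0$ and $z>0$. Then $\Delta$ is the right half-plane, the adjacent saddle is $t^{(2)}=0$, and $\mathscr C_2$ is the imaginary axis. On that axis $|g|=|t|$, so \eqref{D1} and \eqref{D2} both fail. However, $G=2/\ee-(t+1)\ee^{-t}$ is $o(|t|^2)$ in $\Delta$, so \eqref{growth} holds.

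Here $\theta_{12}^+=\pi$, $\alpha_{12}^+=0$ and $\mathcal F_{12}^+=-1$. A Gaussian integral gives ${\bf T}^{(2)}(v\ee^{\pi\ii};0)=\sqrt\pi\,v^{-1}\ee^{-1/(4v)}$ for $v>0$. After division by $z$, formula \eqref{remainder} becomes
\[
\int_1^\infty\ee^{-z(t^2-1)}\,t\ee^{-t}\,\dd t=\frac1{4\sqrt\pi}\int_0^\infty\frac{\ee^{-v-1/(4v)}}{v^{3/2}(z+v)}\,\dd v .
\]
This can be confirmed independently by inserting $\ee^{-t}=\frac1{2\sqrt\pi}\int_0^\infty v^{-3/2}\ee^{-vt^2-1/(4v)}\,\dd v$ on the left.

\section{Discussion}\label{sec6}

The exact remainder term \eqref{remainder} is Cauchy's formula for the function $H(y)/y$. The orders of the adjacent saddles play no part in the estimates. They enter only through the labels in \eqref{adjacent} and the normalisation in \eqref{jump}.

Assumption (iii) serves only to name the images of the edges. If these images contain further saddles, the proof is unchanged, provided that $\mathscr C_m$ and ${\bf T}^{(m)}$ are defined by means of their parts beyond $t^{(m)}$. This is the limiting case mentioned in a footnote of \cite{BHNO}.

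Nor does the proof depend on which representative of $\theta_{nm}^+$ modulo $2\pi\omega$ is chosen, as long as $\alpha_{nm}^+$ is given by \eqref{adjacent}. Since $\PP^{(n)}(\theta+2\pi;\alpha_n+1)=\PP^{(n)}(\theta;\alpha_n)$, the companion formula of \cite{BHNO} for $R_N^{(n)}(z;\alpha_n+1)$ follows on replacing $\theta_{nm}^+$ by $\theta_{nm}^++2\pi$ and $\alpha_{nm}^+$ by $\alpha_{nm}^++1$. The hyperasymptotic expansions and error bounds in \cite{BHNO} are applications of the exact remainder, and we have not rederived them.

\appendix

\section{The steepest paths at a Stokes direction}\label{appA}

\begin{proof}[Proof of Lemma \ref{lemA}]
By the inverse function theorem, $\tau$ continues analytically along each ray from $0$ until the corresponding path meets a saddle. By (i) and (ii), it is therefore analytic on a star-shaped domain containing the open sectors and the initial segments $[0,w_m)$ of the dividing rays, where $w_m^\omega=\mathcal F_{nm}^+$. It is one-to-one on these sets. Indeed, $f'\neq0$ on $\Delta\setminus\{t^{(n)}\}$, so the path through a point $\tau(w)$ can be traced back to $t^{(n)}$ in only one way. This determines $\arg w$, and the value of $f$ determines $|w|$.

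Let $w$ tend to a point $w_0$ of an edge from within one sector. By (i), $\tau(w)$ stays bounded. Its limit points form a non-empty connected set, since small half-discs about $w_0$ are connected. They all solve $f(t)=f_n+w_0^\omega$ in $\overline\Delta$, and such solutions are isolated. Hence there is exactly one limit point, and $\tau$ extends continuously.

In particular $\tau(w_m)=t^{(m)}$ on both edges. Beyond $w_m$, the quantity $\ee^{\ii\theta_{nm}^+}(f(\tau(w))-f_m)=|w|^\omega-|w_m|^\omega$ increases from $0$, so each edge continues as a descent path from $t^{(m)}$. To identify it, note that
\[
a_m\big(\tau(w)-t^{(m)}\big)^{\omega_m}\sim\omega\,w_m^{\omega-1}(w-w_m)\qquad\text{as }w\to w_m .
\]
Let $w$ move outwards and pass $w_m$ on a small semicircle. On the side $\theta<\theta_{nm}^+$, which is its left, $\arg(w-w_m)$ decreases by $\pi$. So, as the radius tends to $0$, $\arg(\tau(w)-t^{(m)})$ changes from $\varphi_m$ to $\varphi_m-\pi/\omega_m$. On the other side it changes to $\varphi_m+\pi/\omega_m$.
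\end{proof}

Two remarks, not needed in the proof, reconcile our definitions with those of \cite{BHNO}. The lemma shows that the contours \eqref{adjacent} make up the boundary of $\Delta$, with $\Delta$ on the left of the first of each pair, which is how they are specified there. Also, each adjacent saddle occurs just once in $\sum_{m(n)}$. Two paths from $t^{(n)}$ to the same saddle would enclose a bounded region, and a path starting into it in a non-Stokes direction could not reach infinity.

\section{A bound for the primitive}\label{appB}

\begin{proof}[Proof of Lemma \ref{lemB}]
Fix a closed sector $S$ with interior $S^\circ$. By (i), $w\to\infty$ in $S$ if and only if $\tau(w)\to\infty$. Let $Q$ be a primitive of $w^{-N-1}G'(w)$ in $S^\circ$. It extends continuously to $S\setminus\{0\}$, because $(Q-w^{-N-1}G)'=(N+1)w^{-N-2}G$. In terms of $t=\tau(w)$,
\[
|\dd Q|=\frac{|g(t)|}{|f(t)-f_n|^{(N+1)/\omega}}\,|\dd t| .
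\]
So by \eqref{D2}, $Q$ has finite limits $q_1$ and $q_2$ at infinity along the two edges.

For $w\in S^\circ$, put $\rho=|\tau(w)-t^{(n)}|$. The simply connected domain $\tau(S^\circ)$ omits $t^{(n)}$, so it does not contain the whole circle $|t-t^{(n)}|=\rho$. Follow this circle from $\tau(w)$ until it first leaves the domain. The preimage of the arc is bounded, and so accumulates at a point $w'$ of an edge, with $|\tau(w')-t^{(n)}|=\rho$. As $w\to\infty$, both $\rho$ and $w'$ tend to infinity, and \eqref{D1} gives
\[
|Q(w)-Q(w')|\le2\pi\rho\cdot o(1/\rho)\to0 .
\]
Thus the distance from $Q(w)$ to $\{q_1,q_2\}$ tends to $0$. The sets $S\cap\{|w|>R\}$ are connected, so $q_1=q_2$. After subtracting this constant, $Q(w)\to0$ uniformly as $w\to\infty$ in $S$.

As in the proof of Kronecker's lemma, we now integrate $\dd G=v^{N+1}\dd Q(v)$ by parts along the ray from $w_0=w/|w|$ to $w$. This gives
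\[
G(w)=G(w_0)+\Big[v^{N+1}Q(v)\Big]_{w_0}^{w}-(N+1)\int_{w_0}^{w}v^NQ(v)\,\dd v=o\big(|w|^{N+1}\big)
\]
uniformly in $S$. There are finitely many sectors, so \eqref{growth} follows.
\end{proof}

\end{document}
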